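# A short proof of hidden obstacle detection by the time domain enclosure method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata showed that a single wave, generated and observed in one ball over a finite time interval, reveals an unknown obstacle hidden behind a known one. He also obtained a lower bound for the Euclidean distance to the hidden obstacle. His proof rests on Gaussian bounds for heat kernels and domination of semigroups. We replace these tools by explicit test functions in the weak form of one elliptic equation. The shorter argument proves more:

(i) his criterion detects the obstacle exactly when the observation time exceeds twice the geodesic distance to it, with no assumption on its position;

(ii) the data determine that geodesic distance, and his Euclidean estimates follow with smaller constants.

AMS: 35R30, 35L05, 35J25

## 1. Introduction

This paper gives an elementary proof of the results of Ikehata [9] on finding a sound-hard obstacle that cannot be seen from the place of observation. We begin with the setting of [9].

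Let $D_0$ and $D$ be bounded open subsets of $\mathbf R^3$ with $C^2$ boundaries, whose closures are disjoint and have connected complements. The known obstacle $D_0$ is nonempty, while the unknown obstacle $D$ may be empty. Let $B$ be an open ball whose closure meets neither $\overline{D_0}$ nor $\overline D$. Put
$$\Omega=\mathbf R^3\setminus\overline{D_0},\qquad G=\Omega\setminus\overline D .$$
All functions are real-valued, and $\nu$ is the outward unit normal of the obstacles.

Given $0<T<\infty$ and $f\in L^2(\mathbf R^3)$ supported in $\overline B$, let $u$ solve
$$
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }G\times\,]0,T[,\\
u(\cdot,0)=0,\quad \partial_tu(\cdot,0)=f&\text{in }G,\\
\partial u/\partial\nu=0&\text{on }\partial G\times\,]0,T[.
\end{cases}\tag{1.1}
$$
We mean the usual weak solution [3]. It belongs to $C([0,T];H^1(G))\cap C^1([0,T];L^2(G))$ and satisfies $\frac{d^2}{dt^2}\int_Gu\phi\,dx=-\int_G\nabla u\cdot\nabla\phi\,dx$ for all $\phi\in H^1(G)$.

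**Problem.** Knowing $D_0$, $f$ and the values of $u$ on $B\times\,]0,T[$, decide whether $D$ is empty. If it is not, estimate its distance from $B$.

The time domain enclosure method [7, 8] reads a distance from the exponential decay of a truncated Laplace transform of the data. In a two-layered medium it gives an optical distance [10], and the role of such shortest lengths is discussed in [11]. By a different method, Oksanen [16] recovers travel time distances to an inclusion from the whole Neumann-to-Dirichlet operator.

The difficulty in the present problem is to bound a field from below in the shadow of $D_0$. In [9] this is done by passing to the Neumann heat semigroup, comparing it with the Dirichlet semigroup [17], and applying van den Berg's Gaussian lower bounds [18, 19]. We know of no other treatment of this problem.

We use the indicator function of [9]. For an open set $U$ and $\tau>0$, write
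$$a_U(\phi,\psi)=\int_U(\nabla\phi\cdot\nabla\psi+\tau^2\phi\psi)\,dx,\qquad \|\phi\|_U=a_U(\phi,\phi)^{1/2}.$$

**Definition 1.1.** Let $w=\int_0^Te^{-\tau t}u(\cdot,t)\,dt$, and let $v\in H^1(\Omega)$ be the solution of
$$a_\Omega(v,\phi)=\int_Bf\phi\,dx\qquad\text{for all }\phi\in H^1(\Omega).\tag{1.2}$$
Thus $(\Delta-\tau^2)v+f=0$ in $\Omega$, with the Neumann condition on $\partial D_0$. Set
$$I(\tau)=\int_Bf(w-v)\,dx,\qquad J(\tau)=\|v\|_D^2 .$$

The *indicator function* $I$ can be computed from the data. The first two theorems relate it to $J$, for arbitrary $f$.

**Theorem 1.1.** *(i) If $D=\emptyset$, then $e^{\tau T}I(\tau)\to0$ as $\tau\to\infty$, whatever $T$ is.*

*(ii) If $D\ne\emptyset$, then the condition*
$$\lim_{\tau\to\infty}e^{\tau T}J(\tau)=\infty\tag{1.3}$$
*implies*
$$\lim_{\tau\to\infty}e^{\tau T}I(\tau)=\infty.\tag{1.4}$$

**Theorem 1.2.** *As $\tau\to\infty$,*
$$I(\tau)=2J(\tau)\bigl(1+O(\tau^{-1/2})\bigr)+O(\tau^{-1}e^{-\tau T}).\tag{1.5}$$
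*Hence (1.3) and (1.4) are equivalent, and when they hold, $I(\tau)/2J(\tau)\to1$.*

These are Theorems 1.1 and 1.2 of [9], except that the second is proved there for $\partial D$ of class $C^3$. Without a known obstacle, (1.5) appears in [8, Proposition 2.1], also for $C^3$ boundaries.

Ikehata asks which $T$ satisfy (1.3), and gives sufficient conditions. For the remaining results we assume that
$$f\text{ has a positive essential infimum on every closed ball contained in }B.\tag{1.6}$$
This covers the characteristic function of $B$. It also covers the sources $(\eta-|x-p|)^2g(x)$ with $\inf_Bg>0$ used in [9], where $p$ and $\eta$ are the center and radius of $B$. Define
$$\ell=\inf\{\text{length of }\gamma:\ \gamma\text{ is a rectifiable arc in }\Omega\text{ from }B\text{ to }D\}.$$
If $D=\emptyset$, then $\ell=\infty$. Otherwise $0<\operatorname{dist}(D,B)\le\ell<\infty$, since $\Omega$ is open and connected.

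**Theorem 1.3.** *Let $D\neq\emptyset$. Then*
$$\lim_{\tau\to\infty}\frac1{2\tau}\log J(\tau)=-\ell,\tag{1.7}$$
*and (1.3) holds if and only if $T>2\ell$.*

**Corollary 1.1.** *If $T\le2\ell$, then $e^{\tau T}I(\tau)\to0$. If $T>2\ell$, then $e^{\tau T}I(\tau)\to\infty$ and*
$$\lim_{\tau\to\infty}\frac1{2\tau}\log I(\tau)=-\ell .$$

The assumptions of [9] on the position of $D$ are needed only to compare $\ell$ with the Euclidean distance. When $D_0$ is convex and $x\in\Omega$, let $q(x)$ be the point of $\partial D_0$ nearest to $x$.

**Theorem 1.4.** *Let $D\ne\emptyset$. We have $\ell\le C\operatorname{dist}(D,B)$ in each of the following cases.*

*(a) Some open ball $W\supset D_0$ satisfies $B\cup D\subset\mathbf R^3\setminus\overline W$. Here $C=\pi/2$.*

*(b) $D_0$ is convex and, for some $\alpha\in\,]-1,0]$, we have $\nu_{q(x)}\cdot\nu_{q(y)}\ge\alpha$ for all $x\in D$ and $y\in B$. Here $C=\sqrt{2/(1+\alpha)}$.*

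Together with Corollary 1.1, this gives the main result of [9].

**Corollary 1.2.** *Assume (a) or (b). Suppose that either $D=\emptyset$ or $\operatorname{dist}(D,B)<M$, and fix $T\ge2CM$. Then $D\ne\emptyset$ if and only if (1.4) holds, and in that case*
$$-C\operatorname{dist}(D,B)\le\lim_{\tau\to\infty}\frac1{2\tau}\log I(\tau)\le-\operatorname{dist}(D,B)<0 .$$

Since $\operatorname{dist}(D,B)=\operatorname{dist}(p,D)-\eta$, this also bounds the distance from $D$ to the center of $B$.

**Remark 1.1.** The other statements of [9] are covered as follows.

- Its Theorems 1.3 and 1.4 assert (1.3) for $T>2C\operatorname{dist}(D,B)$, together with $\liminf(2\tau)^{-1}\log J\ge-C\operatorname{dist}(D,B)$. Its constants are $\sqrt2\sqrt{(\pi/4)^2+1}\approx1.80$ in case (a) and $\sqrt2/(1+\alpha)$ in case (b). Neither is smaller than ours, so these theorems and its Corollaries 1.1 and 1.3 follow.
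- Its Corollary 1.2 is the case $W=D_0$.
- Its Theorem 1.5 and Corollary 1.4 use lengths of arcs from $B$ to $D$ that stay at distance at least $\epsilon$ from $D_0$. Every such length is at least $\ell$, so these follow from our Theorem 1.3 and Corollary 1.1.
- Its upper bound $\limsup(2\tau)^{-1}\log J\le-C'\operatorname{dist}(D,B)$, with an unspecified $C'>0$, holds with $C'=1$.

As in [9, Corollary 1.5], the function $v$ may be replaced by a measured one.

**Corollary 1.3.** *Let $V$ be the function $w$ obtained when $D$ is absent. All the statements above remain true with $\int_Bf(w-V)\,dx$ in place of $I(\tau)$.*

The paper is organized as follows. Section 2 proves Theorem 1.1 through the decomposition of $I$ into two energies, which is taken from [9]. Section 3 proves Theorem 1.2. The reflection across $\partial D$ used there comes from Lax and Phillips [12] by way of [8, 9], but we use it only as an extension operator on $H^1$, so no second derivatives occur.

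Section 4 proves Theorems 1.3 and 1.4. Its main step, Lemma 4.1, follows a local average of $\log v$ along an arc. The ingredients are classical: averaged logarithms go back to Nash [14], the test function to Moser [13], and the pointwise identity is Picone's (see [2]). Formula (1.7) is of the type introduced by Varadhan [20], and much more general formulas for heat semigroups are due to Norris [15] and to Hino and Ramírez [6]. Our contribution is the direct argument and its application to this problem. No result of these papers or of [9] is assumed.

The Appendix contains the geometry for case (b), and the upper bound for $J$, which follows Agmon's method [1].

## 2. Proof of Theorem 1.1

Let $v_D\in H^1(G)$ solve
$$a_G(v_D,\phi)=\int_Bf\phi\,dx\qquad\text{for all }\phi\in H^1(G).\tag{2.1}$$
Put $\zeta=v_D-v$ on $G$, and $E(\tau)=\|\zeta\|_G^2$. Since $a_\Omega=a_G+a_D$, subtracting (1.2) from (2.1) gives
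$$a_G(\zeta,\phi)=a_D(v,\phi)\qquad\text{for all }\phi\in H^1(\Omega).\tag{2.2}$$

**Proposition 2.1.** *As $\tau\to\infty$,*
$$I(\tau)=J(\tau)+E(\tau)+O(\tau^{-1}e^{-\tau T}).\tag{2.3}$$

*Proof.* Multiply the weak form of (1.1) by $e^{-\tau t}$ and integrate by parts twice in $t$. With $F=\partial_tu(\cdot,T)+\tau u(\cdot,T)$, the result is
$$a_G(w-v_D,\phi)=-e^{-\tau T}\int_GF\phi\,dx\qquad\text{for all }\phi\in H^1(G).$$
The choice $\phi=w-v_D$ yields
$$\|w-v_D\|_{L^2(G)}\le\tau^{-2}e^{-\tau T}\|F\|_{L^2(G)}=O(\tau^{-1}e^{-\tau T}).\tag{2.4}$$
On the other hand, (2.1) with $\phi=\zeta$ and (2.2) with $\phi=v$ give
$$\int_Bf(v_D-v)\,dx=a_G(v+\zeta,\zeta)=J(\tau)+E(\tau).$$
Together these prove (2.3). $\square$

If $D=\emptyset$, then $v_D=v$ and $J=E=0$, which gives (i). Part (ii) follows from $E\ge0$.

When $D$ is absent, (2.4) reads $\|V-v\|_{L^2(\Omega)}=O(\tau^{-1}e^{-\tau T})$. Hence (2.3) also holds for $\int_Bf(w-V)\,dx$. We use $I$ only through (2.3), so Corollary 1.3 needs no further proof.

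## 3. Proof of Theorem 1.2

We may assume that $D\ne\emptyset$. By (2.3), it is enough to establish the following.

**Proposition 3.1.** *There is $K=1+O(\tau^{-1/2})$ such that $K^{-2}J\le E\le K^2J$ for all large $\tau$.*

*Proof.* Let $(U,U')$ be either $(D,G)$ or $(G,D)$. We claim that every $\psi\in H^1(U)$ has an extension $\tilde\psi\in H^1(\Omega)$ with
$$\|\tilde\psi\|_{U'}\le K\|\psi\|_U.\tag{3.1}$$

Since $\partial D$ is compact and $C^2$, for small $\delta$ the map $(q,s)\mapsto q+s\nu_q$ is a $C^1$ diffeomorphism of $\partial D\times\,]-\delta,\delta[$ onto a collar $N\subset\Omega$, and $|s|$ is the distance to $\partial D$ [4, Section 14.6]. The reflection $R:q+s\nu_q\mapsto q-s\nu_q$ fixes $\partial D$ and exchanges its two sides.

In the orthonormal frame formed by $\nu_q$ and the principal directions, the differential of $R$ is diagonal. Its entries are $-1$ and $(1-sk_j)/(1+sk_j)=1+O(\delta)$, where $k_1,k_2$ are the principal curvatures. A change of variables therefore gives
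$$\|\psi\circ R\|_{U'\cap N}\le(1+O(\delta))\|\psi\|_U,$$
uniformly in $\tau$ and $\psi$.

Define $\tilde\psi=(1-|s|/\delta)\,\psi\circ R$ on $U'\cap N$, and $\tilde\psi=0$ on $U'\setminus N$. The traces from the two sides of $\partial D$ agree, so $\tilde\psi\in H^1(\Omega)$. The cutoff lies between $0$ and $1$ and its gradient has length $1/\delta$. Hence
$$\|\tilde\psi\|_{U'}\le\|\psi\circ R\|_{U'\cap N}+\frac1\delta\|\psi\circ R\|_{L^2(U'\cap N)}\le\Bigl(1+\frac1{\delta\tau}\Bigr)(1+O(\delta))\|\psi\|_U .$$
Taking $\delta=\tau^{-1/2}$ proves (3.1).

Now insert into (2.2) first the extension $\tilde\zeta$ of $\zeta$, and then the extension $\tilde v$ of $v|_D$. By the Cauchy–Schwarz inequality and (3.1),
$$E=a_D(v,\tilde\zeta)\le K\sqrt{JE},\qquad J=a_G(\zeta,\tilde v)\le K\sqrt{JE}.$$
These are the two required inequalities. $\square$

## 4. Proof of Theorems 1.3 and 1.4

### 4.1. Two bounds for $J$

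**Lemma 4.1.** *Let $\gamma$ be an arc of length $L$ in $\Omega$ from $x_0\in B$ to $x_1\in D$. There is $c>0$ such that*
$$J(\tau)\ge c\,\tau^{-2}e^{-2\tau L}\qquad\text{for all }\tau\ge1 .$$

*Proof.* First note that $v\ge0$. Indeed, (1.2) with $\phi=v_-=\max(-v,0)$ gives $-\|v_-\|_\Omega^2=\int_Bfv_-\,dx\ge0$.

Choose $r>0$ so small that the closed balls of radius $r$ centered on $\gamma$ lie in $\Omega$, the one at $x_0$ lies in $B$, and the one at $x_1$ lies in $D$. By (1.6), $f\ge m>0$ a.e. on the ball at $x_0$. Fix $\varphi\in C_0^\infty(\{|y|<r\})$ with $\int\varphi^2=1$. For $\epsilon>0$, put
$$\varphi_x=\varphi(\cdot-x),\qquad \kappa=\bigl(\tau^2+\|\nabla\varphi\|_{L^2}^2\bigr)^{1/2},\qquad g=\log(v+\epsilon)\in H^1_{\rm loc}(\Omega).$$

For $x\in\gamma$, the function $\varphi_x^2e^{-g}=\varphi_x^2/(v+\epsilon)$ belongs to $H^1(\Omega)$, and
$$\nabla v\cdot\nabla(\varphi_x^2e^{-g})=|\nabla\varphi_x|^2-|\varphi_x\nabla g-\nabla\varphi_x|^2 .$$
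Using it as the test function in (1.2), and noting that $ve^{-g}\le1$, we obtain
$$\int|\varphi_x\nabla g-\nabla\varphi_x|^2+\int f\varphi_x^2e^{-g}\le\kappa^2.\tag{4.1}$$
Both terms on the left are nonnegative.

Consider the average $h(x)=\int\varphi_x^2\,g$, which is smooth near $\gamma$. Since $\int\varphi_x\nabla\varphi_x=0$,
$$\nabla h(x)=\int\varphi_x^2\nabla g=\int\varphi_x(\varphi_x\nabla g-\nabla\varphi_x).$$
So the Cauchy–Schwarz inequality and the first term of (4.1) give $|\nabla h|\le\kappa$ on $\gamma$. Jensen's inequality and the second term of (4.1) give
$$m\,e^{-h(x_0)}\le m\int\varphi_{x_0}^2e^{-g}\le\kappa^2 .$$
Applying Jensen's inequality at the other end of $\gamma$, we conclude that
$$\int\varphi_{x_1}^2(v+\epsilon)\ge e^{h(x_1)}\ge e^{h(x_0)-\kappa L}\ge m\kappa^{-2}e^{-\kappa L}.$$

Let $\epsilon\to0$. Since $\varphi_{x_1}$ is supported in $D$,
$$\|\varphi^2\|_{L^2}\|v\|_{L^2(D)}\ge m\kappa^{-2}e^{-\kappa L}.$$
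The lemma follows because $J\ge\tau^2\|v\|_{L^2(D)}^2$ and $\kappa\le\tau+\|\nabla\varphi\|_{L^2}$. $\square$

The matching upper bound is proved in the Appendix.

**Lemma 4.2.** *If $D\neq\emptyset$ and $\tau\ge1$, then $J(\tau)\le\|f\|_{L^2}^2\,\tau^{-1}e^{-2(\tau-1)\ell}$.*

### 4.2. On Theorem 1.3

The length $L$ in Lemma 4.1 can be taken arbitrarily close to $\ell$. The two lemmas therefore give (1.7), and (1.7) gives (1.3) for $T>2\ell$. For $T\le2\ell$, Lemma 4.2 shows that $e^{\tau T}J(\tau)=O(\tau^{-1})$. This proves Theorem 1.3.

Corollary 1.1 follows from these facts and Theorem 1.2 when $D\ne\emptyset$, and from Theorem 1.1(i) when $D=\emptyset$.

### 4.3. On Theorem 1.4

It suffices to join any $x\in D$ and $y\in B$ by an arc in $\Omega$ of length at most $C|x-y|$.

In case (a) we use a semicircle with diameter $[x,y]$. Let $\xi$ be the center of $W$, let $o=(x+y)/2$, and choose a unit vector $\omega$ orthogonal to both $x-o$ and $o-\xi$. The arc
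$$z(\theta)=o+\cos\theta\,(x-o)+|x-o|\sin\theta\,\omega,\qquad0\le\theta\le\pi,$$
runs from $x$ to $y$ and has length $\frac\pi2|x-y|$. The quantity
$$|z(\theta)-\xi|^2=|o-\xi|^2+|x-o|^2+2\cos\theta\,(x-o)\cdot(o-\xi)$$
is monotone in $\theta$, so it is smallest at an endpoint. Hence the arc stays in $\mathbf R^3\setminus\overline W\subset\Omega$.

Case (b) is the following lemma, proved in the Appendix.

**Lemma 4.3.** *Let $D_0$ be convex and $-1<\alpha\le0$. Points $x,y\in\Omega$ with $\nu_{q(x)}\cdot\nu_{q(y)}\ge\alpha$ can be joined in $\Omega$ by an arc of length at most $\sqrt{2/(1+\alpha)}\,|x-y|$.*

Finally, under the hypotheses of Corollary 1.2 with $D\ne\emptyset$, we have $T\ge2CM>2C\operatorname{dist}(D,B)\ge2\ell$. Thus Corollary 1.2 follows from Corollary 1.1.

## 5. Appendix

### 5.1. Proof of Lemma 4.3

We work in two half-spaces, as in [9], where the idea is credited to Gyrya and Saloff-Coste [5]. Write $n=\nu_{q(x)}$, $n'=\nu_{q(y)}$ and $\beta=n\cdot n'\ge\alpha$. By convexity, the half-spaces
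$$H=\{z:(z-x)\cdot n\ge0\},\qquad H'=\{z:(z-y)\cdot n'\ge0\}$$
lie in $\Omega$. If $y\in H$ or $x\in H'$, the segment $[x,y]$ is the required arc.

Otherwise $(y-x)\cdot n<0<(y-x)\cdot n'$, so $-1<\beta<1$. Put
$$t=n'-\beta n,\qquad z=x+\frac{(y-x)\cdot n'}{1-\beta^2}\,t .$$
Then $(z-x)\cdot n=0$ and $(y-z)\cdot n'=0$. Thus $[x,z]\subset H$ and $[z,y]\subset H'$.

Let $a=|z-x|$ and $b=|y-z|$. Since $|n-\beta n'|=|t|$,
$$0<-(y-z)\cdot n=-(y-z)\cdot(n-\beta n')\le b|t| .$$
Using $\beta\ge\alpha$ and $\alpha\le0$, we get $(y-z)\cdot t=-\beta\,(y-z)\cdot n\ge\alpha b|t|$. As $z-x$ is a positive multiple of $t$, this means that $(y-z)\cdot(z-x)\ge\alpha ab$. Therefore
$$|x-y|^2\ge a^2+b^2+2\alpha ab=\frac{1+\alpha}2(a+b)^2+\frac{1-\alpha}2(a-b)^2\ge\frac{1+\alpha}2(a+b)^2 .$$
The arc $[x,z]\cup[z,y]$ has the required length. $\square$

### 5.2. Proof of Lemma 4.2

For $x\in\Omega$, let $\rho(x)$ be the smaller of $\ell$ and the infimum of the lengths of arcs in $\Omega$ from $B$ to $x$. Then $\rho$ is bounded, $\rho=0$ on $B$, and $\rho=\ell$ on $D$. It is $1$-Lipschitz on every ball in $\Omega$, so $|\nabla\rho|\le1$ a.e. Put $\sigma=\tau-1$ and
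$$Q=\int_\Omega e^{2\sigma\rho}(|\nabla v|^2+\tau^2v^2)\,dx .$$
Take $\phi=e^{2\sigma\rho}v\in H^1(\Omega)$ in (1.2). Since $2\tau|v||\nabla v|\le|\nabla v|^2+\tau^2v^2$,
$$\int_Bfv\,dx=Q+2\sigma\int_\Omega e^{2\sigma\rho}\,v\,\nabla\rho\cdot\nabla v\,dx\ge\Bigl(1-\frac\sigma\tau\Bigr)Q=\frac Q\tau .$$
The choice $\phi=v$ gives $\|v\|_{L^2(\Omega)}\le\tau^{-2}\|f\|_{L^2}$. Hence $e^{2\sigma\ell}J(\tau)\le Q\le\tau^{-1}\|f\|_{L^2}^2$. $\square$
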